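\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Gi}{\Gamma^{\infty}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\TC}{\mathrm{TC}}
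\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{{\restriction}}

\title{The extent of Martin's Maximum${}^{*,++}$\\ in $\Pmax$ extensions and in $\ZFC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schindler and Yasuda forced $\MM^{*,++}_{\cc}$ over models of $\AD_{\R}+$``$\Theta$ is regular'' in which every set of reals is universally Baire and the universally Baire sets are productive. We remove the productivity hypothesis and show that universal Baireness is necessary as well as sufficient. We also prove in $\ZFC$ that $\MM^{*,++}_{\kappa}$ fails once $\kappa$ is at least the number of universally Baire sets. Consequently the bound $\cc$ cannot be raised in these extensions, $\MM^{*,++}_{\cc}$ fails in the standard model of $\MM^{++}$, and the full axiom $\MM^{*,++}$ is inconsistent.
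\end{abstract}

\section{Introduction}
Forcing over models of determinacy has produced consequences of Martin's Maximum since the work of Steel and Van Wesep \cite{StVW}. Woodin \cite[Theorem 9.39]{Wo} obtained $\MM^{++}(\cc)$ by applying $\Pmax$ to a model of $\AD_{\R}+$``$\Theta$ is regular''. Building on joint work with Asper\'o \cite{AS}, Schindler \cite{Sch} formulated the axiom $\MM^{*,++}$. It strengthens $\MM^{++}$ by reflecting every $\Sigma_1$ statement that is \emph{honestly consistent}, whether or not the statement can be forced. Its restriction to structures of size at most $\kappa$ is written $\MM^{*,++}_{\kappa}$.

The strongest previous consistency result we know of is due to Schindler and Yasuda \cite[Main Theorem 1]{SY}. Let $\Gi$ denote the pointclass of universally Baire sets. They showed that $\Pmax*\Add(\omega_3,1)$ forces $\ZFC+\MM^{*,++}_{\cc}$ over any model $L^{F}(\Gamma,\R)$ of $\AD^{+}+\AD_{\R}+$``$\Theta$ is regular'' in which $\pow(\R)=\Gamma=\Gi$ and $\Gi$ is productive. They asked whether productivity follows from the other hypotheses, and they named a model of the full $\MM^{*,++}$ as the eventual aim of this line of work.

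Our first theorem puts their result into exact form. Here $\MM^{*}_{\kappa}$ is the weakening of $\MM^{*,++}_{\kappa}$ in which the formula may not mention the nonstationary ideal.

\begin{mainthm}\label{main1}
Assume $\ZF+\AD^{+}+\AD_{\R}+$``$\Theta$ is regular'', and assume that every nonempty set is a surjective image of $\eta\times\pow(\R)$ for some ordinal $\eta$. Let $G\subset\Pmax$ be $V$-generic, let $H\subset\Add(\omega_3,1)^{V[G]}$ be $V[G]$-generic, and let $W=V[G][H]$. Then $W\models\ZFC$, and the following are equivalent.
\begin{enumerate}
\item In $V$, every set of reals is universally Baire.
\item $W\models\MM^{*,++}_{\cc}$.
\item $W\models\MM^{*}_{\cc}$.
\end{enumerate}
Whether or not these hold, $\MM^{*}_{\cc^{+}}$ fails in $W$.
\end{mainthm}

The hypothesis on surjections holds in every $L^{F}(\Gamma,\R)$. For models of (1), see \cite[Main Theorem 2]{SY} and \cite[Section 1]{LSW}. On the way to (1)$\Rightarrow$(2) we answer the question on productivity, in $\ZF$ alone (Theorem \ref{prod}). The implication itself needs only $\AD^{+}$ and (1), provided that Choice can be forced over $V[G]$ without adding sets of reals (Theorem \ref{suff}). Its proof uses no mice.

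The converse and the failure at $\cc^{+}$ come from our second theorem, which rules out any model of the full axiom.

\begin{mainthm}[$\ZFC$]\label{main2}
$\MM^{*}_{\kappa}$ implies $\kappa<|\Gi|$. In particular $\MM^{*}_{2^{\cc}}$ is false, and $\MM^{*,++}$ is inconsistent.
\end{mainthm}

The counterexample is a tree without uncountable chains for which the existence of such a chain is honestly consistent. It follows that $\MM^{*,++}_{\cc^{+}}$ is false if there is a Woodin cardinal (Corollary \ref{wadge}), and that $\MM^{*,++}_{\cc}$ fails in the standard model of $\MM^{++}$ (Corollary \ref{standard}). We do not know whether $\ZFC$ alone refutes $\MM^{*,++}_{\cc^{+}}$.

Section 2 collects definitions and quoted results. Section 3 proves productivity and constructs the $\Pmax$ conditions used in Section 4, where we force $\MM^{*,++}_{\cc}$. Section 5 proves Main Theorem \ref{main2} and can be read directly after Section 2.2. Section 6 completes the proof of Main Theorem \ref{main1}.

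\medskip
\noindent{\large\bf Notation.}
\begin{itemize}
\item $\R=\omega^{\omega}$. Subsets of $\R^{k}\times\omega^{l}$ count as sets of reals.
\item $\HC$ is the set of hereditarily countable sets, and $\NS$ is the nonstationary ideal on $\omega_1$.
\item $\ZFC^{-}$ omits Power Set and includes Collection and the well-ordering principle.
\item All generic extensions are by set forcing.
\end{itemize}

\section{Preliminaries}

\subsection{Universally Baire sets}
A set of reals $A$ is \emph{universally Baire} \cite{FMW} if for every poset $\Q$ there are trees $T,U$ on $\omega\times\mathrm{ON}$ with $A=p[T]$ which project to complements in $V$ and in every extension by $\Q$. It suffices to consider the posets $\Col(\omega,X)$ for sets $X$. The set $A^{*}=p[T]$, computed in the extension, does not depend on the trees, and it is universally Baire there. All this holds in $\ZF$; see \cite[Section 2]{LSW}.

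Call a formula \emph{simple} if it is built by connectives and quantifiers over $\omega$ from arithmetical formulae and formulae $c(\vec n,\vec x)\in A$, where $c$ is recursive and $A\in\Gi$. In a generic extension we read $A^{*}$ for $A$. The next lemma is standard.

\begin{lem}[$\ZF$]\label{simple}
If $\psi(\vec x)$ is simple, then $\exists\vec x\,\psi$ and $\forall\vec x\,\psi$ are absolute between $V$ and its generic extensions.
\end{lem}
\begin{proof}
Push negations inward, and replace each $A$ and its complement by $p[T]$ and $p[U]$, for trees suited to the given forcing. The usual constructions for countable unions and intersections give one tree projecting to $\{\vec x\mid\psi(\vec x)\}$ in both models. Choice is not needed, since one can use leftmost branches. Well-foundedness of this tree is absolute.
\end{proof}

$\Gi$ is \emph{productive} if it is closed under projections and $(\exists^{\R}A)^{*}=\exists^{\R}A^{*}$ holds in all generic extensions, for all $A\in\Gi$.

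We code elements of $\HC$ by reals as in \cite{SY}: a code is a well-founded extensional relation on $\omega$, and it codes the image of $0$ under the transitive collapse. Suppose that $\Gi$ is productive and that the set of codes for members of $B\subset\HC$ is universally Baire. Induction on formulae then gives
\begin{equation}\label{elem}
(\HC,\in,B)\prec(\HC^{V[K]},\in,B^{*})
\end{equation}
for every generic extension $V[K]$, where $B^{*}$ is obtained by extending the set of codes.

\subsection{$\MM^{*,++}$}
The following definitions are from \cite{Sch}, in the form used in \cite{SY}.

A function $F\colon\HC\to\HC$ is \emph{strongly universally Baire} if there is $f\colon\R\to\R$ with universally Baire graph such that
\begin{enumerate}
\item $f$ sends each code for $z\in\HC$ to a code for $F(z)$, and
\item in every generic extension, $f^{*}$ is a total function which sends any two codes for the same set to two codes for the same set.
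\end{enumerate}
For $X$ in a generic extension, $F^{*}(X)$ is the set coded by $f^{*}(x)$, where $x$ codes $X$ in some further extension. This does not depend on the choices made. A transitive set $\fA$ is \emph{$F$-closed} if $F^{*}(X)\in\fA$ and $F^{*}\res X\in\fA$ for all $X\in\fA$.

Formulae may use $\in$ and a predicate $\dot I_{\NS}$, which each model interprets as its own nonstationary ideal on $\omega_1$.

\begin{defn}
Let $\theta=\aleph_1+|\TC(\{\cM\})|$. The statement $\varphi(\cM)$ is \emph{honestly consistent} if for every strongly universally Baire $F$ and every $V$-generic $g\subset\Col(\omega,2^{\theta})$ there is a transitive $F$-closed model $\fA\in V[g]$ of $\ZFC^{-}$ such that
\[ H_{\theta^{+}}^{V}\in\fA,\qquad \NS^{\fA}\cap V=\NS^{V},\qquad \fA\models\varphi(\cM). \]
\end{defn}
Such a model satisfies $\omega_1^{\fA}=\omega_1^{V}$.

\begin{defn}
A \emph{structure} is a triple $\cM=(M,\in,\langle R_i\mid i<\omega_1\rangle)$, where $M$ is transitive and the $R_i$ are relations on $M$. Its size is $|M|$. The statement $\Psi(\cM,\varphi)$ says that some structure $\bar{\cM}$ of size at most $\aleph_1$ embeds elementarily into $\cM$ and $\varphi(\bar{\cM})$ holds.

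$\MM^{*,++}_{\kappa}$ asserts $\Psi(\cM,\varphi)$ whenever $\cM$ has size at most $\kappa$, $\varphi$ is $\Sigma_1$, and $\varphi(\cM)$ is honestly consistent. $\MM^{*}_{\kappa}$ is its restriction to formulae without $\dot I_{\NS}$. $\MM^{*,++}$ asserts $\MM^{*,++}_{\kappa}$ for every $\kappa$.
\end{defn}

\subsection{$\Pmax$}
We refer to \cite{Wo} and \cite{Lar} for generic iterations. A $\Pmax$ condition is a triple $(M,I,a)$ such that $M$ is a countable transitive model of enough of $\ZFC+\MA_{\aleph_1}$, $I$ is a normal ideal on $\omega_1$ in the sense of $M$, $(M,I)$ is iterable, $a\in\pow(\omega_1)^{M}$, and $M$ satisfies $\omega_1=\omega_1^{L[a,x]}$ for some real $x\in M$. We have $(M,I,a)<r$ if $r\in\HC^{M}$ and $M$ contains an iteration of $r$ whose last model has the form $(M',I\cap M',a)$.

For $B\subset\HC$, an iterable pair $(M,I)$ is \emph{$B$-iterable} if $B\cap\HC^{M}\in M$ and $j(B\cap\HC^{M})=B\cap\HC^{M'}$ for every countable iteration $j\colon M\to M'$.

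\begin{fact}[Woodin, {\cite[Chapter 4 and Section 9.2]{Wo}}, \cite{Lar}]\label{pmax}
Assume $\AD^{+}$, and let $G\subset\Pmax$ be $V$-generic.
\begin{enumerate}
\item $\Pmax$ is $\sigma$-closed and homogeneous, and it adds no reals.
\item In $V[G]$, both $\R$ and $\pow(\omega_1)$ have cardinality $\aleph_2$.
\item There is $A_G\subset\omega_1$ with the following property. For each $q\in G$, the iterations witnessing $s<q$ for $s\in G$ cohere to an iteration $\langle q_{\xi},j_{\xi,\eta}\mid\xi\le\eta\le\omega_1\rangle$ of $q$, whose last model has the form $(M',\NS^{V[G]}\cap M',A_G)$.
\end{enumerate}
\end{fact}
In (3) we have $q_{\xi}\in G$ for all $\xi<\omega_1$. Indeed, if $s\in G$, $s<q$ and $\omega_1^{s}>\xi$, then a tail of the iteration in $s$ witnesses $s<q_{\xi}$.

\begin{fact}[Woodin, {\cite[Section 3.1]{Wo}}, {\cite[Section 1]{Lar}}]\label{iter}
Let $P$ be an inner model of $\ZFC$ in which $I$ is a normal precipitous ideal on $\omega_1$ and $\lambda$ is inaccessible. If $V_{\lambda}^{P}$ is countable, then $(V_{\lambda}^{P},I)$ is iterable, and each of its countable iterations lifts to an elementary embedding of $P$ into a transitive class.
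\end{fact}

The next lemma is Woodin's argument for obtaining Choice \cite[Section 9.2]{Wo}. We recall it to make clear that it does not use universal Baireness.

\begin{lem}\label{choice}
Let $V$, $G$ and $W$ be as in Main Theorem \ref{main1}. Then $W$ satisfies $\ZFC+\cc=\aleph_2+2^{\cc}=\aleph_3$, and $\pow(\R)^{W}=\pow(\R)^{V[G]}$.
\end{lem}
\begin{proof}
Let $\Gamma=\pow(\R)^{V}$ and $\Theta=\Theta^{V}$, and let $\Gamma_{\zeta}$ consist of the members of $\Gamma$ of Wadge rank below $\zeta$. Work in $V[G]$, where every nonempty set is still an image of some $\eta\times\Gamma$. Since $\Pmax$ is an image of $\R$ in $V$, every function from $\R$ to $\Theta$ is bounded. By Fact \ref{pmax}(2), $\omega_2$ and $\Theta=\omega_3$ are regular, and $|\Gamma_{\zeta}^{<\omega_2}|\le\aleph_2$ for $\zeta<\Theta$.

By minimizing ordinals, dependent choice of length $\omega_2$ reduces to the case where each sequence in $\Gamma^{<\omega_2}$ is given a nonempty set of successors in $\Gamma$. By regularity there is $\zeta<\Theta$ of cofinality $\omega_2$ such that each sequence in $\Gamma_{\zeta}^{<\omega_2}$ has a successor in $\Gamma_{\zeta}$. A well-order of $\Gamma_{\zeta}$ now makes the choices.

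Hence $\Add(\omega_3,1)$ adds no $\omega_2$-sequences. It enumerates $\pow(\R)$ in order type $\omega_3$, so it well-orders $\Gamma$ and therefore every set.
\end{proof}

\section{Productivity and iterable conditions}
We begin with the question from \cite{SY}. The idea of uniformizing a set and coding the resulting function digit by digit is used in \cite[Section 5]{SY} for one particular model; the coding is credited there to Sargsyan.

\begin{thm}[$\ZF$]\label{prod}
If every set of reals is universally Baire, then $\Gi$ is productive.
\end{thm}
\begin{proof}
Let $A\subset\R^{k}\times\R$ and $D=\exists^{\R}A$. Since $A$ is Suslin, leftmost branches give $f\colon\R^{k}\to\R$ with $(x,f(x))\in A$ for all $x\in D$. Let $C=\{(x,m,n)\mid f(x)(m)=n\}$. Then
\begin{enumerate}
\item $\forall x\,\forall m\,\exists!n\ (x,m,n)\in C$,
\item $\forall x,y\,[(x\in D\wedge\forall m\,(x,m,y(m))\in C)\to(x,y)\in A]$, and
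\item $\forall x,y\,[(x,y)\in A\to x\in D]$.
\end{enumerate}
By Lemma \ref{simple}, these hold of $A^{*},C^{*},D^{*}$ in every generic extension. The first two give $D^{*}\subset\exists^{\R}A^{*}$, and the third gives the reverse inclusion.
\end{proof}

Next we turn a sufficiently closed model into a $\Pmax$ condition with the same $\omega_1$. In \cite{Sch} and \cite{SY} this is done with capturing mice. We use the following two facts instead. The first also underlies Woodin's construction of $B$-iterable conditions under $\AD^{+}$.

\begin{fact}[Woodin, {\cite[Section 5]{KW}}]\label{hod}
Assume $\AD$, and let $S$ be a set of ordinals. For a Turing cone of reals $y$, the ordinal $\omega_2^{L[S,y]}$ is a Woodin cardinal in $\HOD_{S}^{L[S,y]}$.
\end{fact}

\begin{fact}[{\cite[Section 2.5]{Wo}}, \cite{Kak}]\label{prec}
Assume $\ZFC$, and let $\delta$ be a Woodin cardinal. Then $\NS$ is precipitous after forcing with $\Col(\omega_1,{<}\delta)$, and it remains so in any further c.c.c.\ extension.
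\end{fact}

\begin{lem}\label{capture}
Assume $\AD^{+}$. Let $B\subset\HC$ have a Suslin and co-Suslin set of codes. Then there is $F\colon\HC\to\HC$ with the following property. Suppose that $\fA$ is a countable transitive model of $\ZFC^{-}+$``$\omega_1$ exists'' which is closed under $F$, and that $Y\in\fA$ is transitive. Then there is a countable transitive $N\models\ZFC+\MA_{\aleph_1}$ such that
\begin{enumerate}
\item $\omega_1^{N}=\omega_1^{\fA}$, $Y\in N$, and $N\models|Y|\le\aleph_1$,
\item $\NS^{N}\cap Y=\NS^{\fA}\cap Y$, and
\item $(N,\NS^{N})$ is $B$-iterable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ and $U$ project to the set of codes for members of $B$ and to its complement. Let $S$ be a set of ordinals coding $(T,U)$. For $\beta<\omega_1$ and $X\subset\beta$, put
\[ F((\beta,X))=\pow(\beta)\cap\OD_{S,X}. \]
This set is well-orderable, so it is countable by $\AD$. Let $F$ take the value $\emptyset$ elsewhere.

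Let $\fA$ and $Y$ be given, and let $\alpha=\omega_1^{\fA}$. In $\fA$, choose $\beta\ge\alpha$ and $X\subset\beta$ coding a transitive set which contains $Y$, a surjection from $\omega$ onto each nonzero $\xi<\alpha$, and for each member of $\NS^{\fA}\cap Y$ a club in $\alpha$ disjoint from it. For a real $y$, let $P_y=\HOD_{S,X}^{L[S,X,y]}$. This model and its canonical well-order depend only on the Turing degree of $y$.

\medskip\noindent{\bf Claim.} $\pow(\beta)\cap P_y\subset F((\beta,X))$ for a cone of $y$.

\noindent{\bf Proof.} If not, Turing determinacy gives a cone of $y$ for which $P_y$ has a least subset $b_y$ of $\beta$ outside $\OD_{S,X}$. For each $\xi<\beta$, the truth value of $\xi\in b_y$ is constant on a cone. As $\beta$ is countable, $b_y$ is constant on a cone. This constant value is $\OD_{S,X}$, a contradiction. {\bf (Q.E.D. Claim.)}

\medskip
By Fact \ref{hod}, fix $y$ in this cone such that $\beta$ is countable in $L[y]$ and $\delta=\omega_2^{L[S,X,y]}$ is Woodin in $P=P_y$. We have $X\in P$ and $\pow(\alpha)\cap P\subset\fA$. By the choice of $X$, it follows that $Y\in P$, $\omega_1^{P}=\alpha$, and $\NS^{P}\cap Y=\NS^{\fA}\cap Y$.

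Under $\AD$, $\omega_1^{V}$ is Mahlo in $L[S,X,y]$, and hence in $P$. So there is a countable $\lambda>\delta$ which is inaccessible in $P$, and $V_{\lambda}^{P}$ is countable. Let $k\in V$ be $P$-generic for $\Col(\omega_1,{<}\delta)^{P}$ followed by the usual c.c.c.\ forcing for $\MA_{\aleph_1}$. Put $N=V_{\lambda}^{P[k]}$. The forcing is proper in $P$ and $\beta<\delta$, so (1) and (2) hold.

By Facts \ref{iter} and \ref{prec}, $(N,\NS^{N})$ is iterable. Let $j$ be the lift to $P[k]$ of a countable iteration. Then $p[T]\subset p[j(T)]$ and $p[U]\subset p[j(U)]$, while $p[j(T)]\cap p[j(U)]=\emptyset$ by absoluteness. So $p[j(T)]=p[T]$. Since $B\cap\HC^{N}$ is defined in $P[k]$ from $p[T]$, this gives (3).
\end{proof}

\section{Forcing $\MM^{*,++}_{\cc}$}
We now prove a general form of the implication (1)$\Rightarrow$(2) of Main Theorem \ref{main1}. The plan is that of \cite[Section 4]{SY}: the filter $G$ provides a certain configuration in a collapse extension, and this configuration is reflected to $V$.

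\begin{thm}\label{suff}
Assume $\ZF+\AD^{+}+$``every set of reals is universally Baire''. Let $G\subset\Pmax$ be $V$-generic. Let $W$ be a generic extension of $V[G]$ such that $W\models\ZFC$ and $\pow(\R)^{W}=\pow(\R)^{V[G]}$. Then $W\models\MM^{*,++}_{\cc}$.
\end{thm}
\begin{proof}
The three models have the same $\HC$. Also $V[G]$ and $W$ have the same subsets of $\HC$, and so the same $\NS$. If $\cN$ is a structure and $e$ maps a set of reals onto its universe, let
\[ D(\cN,e)=\{(\psi,\vec x)\mid \vec x\in\operatorname{dom}(e)^{<\omega}\text{ and }\cN\models\psi[e(\vec x)]\}. \]
Here $\psi$ ranges over the formulae in the language of $\cN$, so $D(\cN,e)\subset\HC$.

In $W$, let $\cM$ have size at most $\cc$, let $\varphi$ be $\Sigma_1$, and suppose that $\varphi(\cM)$ is honestly consistent. Let $e_0$ be a bijection from a set of reals onto the universe of $\cM$. Fix a $\Pmax$-name $\dot D$ with $\dot D^{G}=D(\cM,e_0)$. Let $\Phi$ be the following sentence of the forcing language:
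\begin{quote}
there are a structure $\cN$ of size at most $\aleph_1$ and a map $e$ such that $\varphi(\cN)$ holds and $D(\cN,e)\subset\dot D$.
\end{quote}
If $\cN$ and $e$ witness $\Phi$ in $V[G]$, then $e(x)\mapsto e_0(x)$ is a well-defined elementary embedding of $\cN$ into $\cM$, and $\varphi(\cN)$ still holds in $W$. This gives $\Psi(\cM,\varphi)$ in $W$. It therefore suffices to fix $p\in G$ and find $q<p$ which forces $\Phi$, since then no member of $G$ forces $\neg\Phi$.

In $V$, let
\[ B=\{(r,d)\in\Pmax\times\HC\mid r\Vdash\check d\in\dot D\}, \]
and let $F$ be given by Lemma \ref{capture}. By uniformization, some $f\colon\R\to\R$ induces $F$ on codes. By Theorem \ref{prod}, in every generic extension of $V$ the function $f^{*}$ is total and respects equivalence of codes. Thus $F$ is strongly universally Baire in $W$, and \eqref{elem} applies to the predicates $B$ and $F$.

Call $(\fA,\cN,e,h,a)\in\HC$ \emph{good} if the following hold.
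\begin{enumerate}
\item $\fA$ is a transitive model of $\ZFC^{-}+$``$\omega_1$ exists'' which is closed under $F$ and contains $\cN,e,h,a$.
\item In $\fA$, $\cN$ is a structure, $e$ maps a set of reals onto its universe, and $\varphi(\cN)$ holds.
\item $p\in h\subset\Pmax\cap\HC^{\fA}$, and each $r\in h$ has an iteration in $\fA$ of length $\omega_1^{\fA}$ with last model of the form $(M',\NS^{\fA}\cap M',a)$.
\item For each $d\in D(\cN,e)$ there is $r\in h$ with $(r,d)\in B$.
\end{enumerate}
Goodness is definable over $(\HC,\in,B,F)$ from $p$.

\medskip\noindent{\bf Claim.} There is a good tuple in $V$.

\noindent{\bf Proof.} In $W$, let $\theta=\aleph_1+|\TC(\{\cM\})|$. Choose $h\subset G$ of size at most $\theta$ which contains $p$ and satisfies (4) for $(\cM,e_0)$. Then $H_{\theta^{+}}^{W}$ contains $\cM$, $e_0$, $h$, $A_G$, and the iterations given by Fact \ref{pmax}(3). Let $\fA$ be an $F$-closed witness to the honest consistency of $\varphi(\cM)$, and pass to a generic extension of $W$ in which $\fA$ is countable. By \eqref{elem}, the members of $h$ are still conditions there, and $B\subset B^{*}$. Since $\NS^{\fA}\cap W=\NS^{W}$, the tuple $(\fA,\cM,e_0,h,A_G)$ is good there with respect to $B^{*}$ and $F^{*}$. Now apply \eqref{elem} again. {\bf (Q.E.D. Claim.)}

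\medskip
Fix a good tuple $(\fA,\cN,e,h,a)\in V$. Choose a transitive $Y\in\fA$ containing $\cN,e,h,a$, a witness to $\varphi(\cN)$, and for each $r\in h$ an iteration as in (3) and a surjection from $\omega$ onto $\TC(\{r\})$. Let $N$ be given by Lemma \ref{capture}, and put
\[ q=(N,\NS^{N},a). \]
The iteration of $p$ shows that $N\models\omega_1=\omega_1^{L[a,x]}$ for some real $x$, so $q\in\Pmax$. Since $\NS^{N}$ and $\NS^{\fA}$ agree on $Y$, we have $N\models\varphi(\cN)$, and $q<r$ for all $r\in h$. In particular $q<p$.

Let $G'\ni q$ be any $V$-generic filter. Let $\langle q_{\xi},j_{\xi,\eta}\rangle$ be the iteration of $q$ from Fact \ref{pmax}(3), and let $j=j_{0,\omega_1}$. Then $j(\cN)$ is a structure of size at most $\aleph_1$ in $V[G']$. The last model satisfies $\varphi(j(\cN))$ and computes nonstationarity correctly, so $\varphi(j(\cN))$ holds in $V[G']$.

Finally let $d\in D(j(\cN),j(e))$. As $d$ is hereditarily countable in the last model, $d\in j_{0,\xi}(D(\cN,e))$ for some $\xi<\omega_1$. By (4), $B$-iterability and the elementarity of $j_{0,\xi}$, there is $r\in j_{0,\xi}(h)$ with $(r,d)\in B$. Thus $r\in\Pmax$, and elementarity also gives $q_{\xi}<r$. Since $q_{\xi}\in G'$, we get $d\in\dot D^{G'}$. So $j(\cN)$ and $j(e)$ witness $\Phi$ in $V[G']$. Hence $q\Vdash\Phi$.
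\end{proof}

\section{The failure of $\MM^{*,++}$}
Throughout this section we work in $\ZFC$. Main Theorem \ref{main2} will follow from the next result. Its model $\fA$ works for all $F$ at once, so demanding a single witness in the definition of honest consistency would not save the axiom.

\begin{thm}\label{tree}
There is a tree $\mathcal T$ of size at most $|\Gi|$ which has no uncountable chain and has the following property. For every cardinal $\theta\ge|\Gi|$ and every $V$-generic $g\subset\Col(\omega,2^{\theta})$, there is a transitive model $\fA\in V[g]$ of $\ZFC^{-}$ such that
\begin{enumerate}
\item $H_{\theta^{+}}^{V}\in\fA$ and $\NS^{\fA}\cap V=\NS^{V}$,
\item $\fA$ contains a chain of $\mathcal T$ of order type $\omega_1^{V}$, and
\item $\fA$ is $F$-closed for every strongly universally Baire $F\in V$.
\end{enumerate}
\end{thm}

To each $\omega_1$-sequence of universally Baire sets we shall attach a minimal model. A diagonal argument then defines a set which is always nonstationary, but which can look stationary to that model. We obtain $\fA$ by shooting a club through this set. The idea of forcing a false $\Sigma_1$ statement over a minimal model was suggested by reshaping \cite{JS} and its use in \cite{Sch04}.

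\subsection{Minimal models}
A \emph{name for a real} over a poset $\Q$ is a set $\tau\subset\Q\times\omega\times\omega$ such that, for each $m$, densely many $s$ have $(s,m,n)\in\tau$ for some $n$, and compatible conditions never assign different values $n$ to $m$. This notion is absolute for transitive models. For $B\in\Gi$ let
\[ P_B=\{(\Q,s,\tau)\mid\tau\text{ is a name for a real over }\Q\text{ and }s\Vdash_{\Q}\tau\in B^{*}\}. \]
This is a variant of the predicate $F_{\mathrm{uB}}$ of \cite{LSW}. Membership in the projection of a tree is absolute, so for every generic extension $V'$,
\begin{equation}\label{Pabs}
(P_{B^{*}})^{V'}\cap V=P_B.
\end{equation}

Fix a regular $\chi>2^{\cc}$ so large that for each $B\in\Gi$, the set $H_{\chi}$ contains trees for $B$ and its complement that work for all posets of size at most $\aleph_1$.

\begin{lem}\label{cond1}
Let $Y\prec H_{\chi}$ be countable, with collapsing map $\pi$. If $B\in\Gi\cap Y$ and $z\in H_{\omega_2}\cap Y$, then $z\in P_B$ if and only if $\pi(z)\in P_B$.
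\end{lem}
\begin{proof}
We may assume that $z=(\Q,s,\tau)$, where $s\in\Q$ and $\tau$ is a name for a real over $\Q$. Let $T,U\in Y$ be trees for $B$ and its complement as above.

Suppose $z\in P_B$, so that $H_{\chi}$ satisfies $s\Vdash\tau\in p[T]$. Let $k\ni\pi(s)$ be $V$-generic for the countable poset $\pi(\Q)$. Then $k$ is generic over $\pi[Y]$, so $\pi(\tau)^{k}\in p[\pi(T)]\subset p[T]$. In $V[k]$ we have $p[T]=B^{*}$. Hence $\pi(z)\in P_B$.

If $z\notin P_B$, then some $s'\le s$ in $Y$ forces $\tau\in p[U]$. The same argument shows that $\pi(s')$ forces $\pi(\tau)\notin B^{*}$, so $\pi(z)\notin P_B$.
\end{proof}

A \emph{list} is a sequence $t=\langle(B_{\xi},i_{\xi})\mid\xi<\alpha\rangle$ with $\alpha\le\omega_1$, $B_{\xi}\in\Gi$ and $i_{\xi}<\omega_1$. For such $t$, put
\[ P_t=\{(\xi,z)\mid\xi<\alpha\wedge z\in P_{B_{\xi}}\},\qquad S^{t}_{i}=\{\xi<\alpha\mid i_{\xi}=i\}. \]
Let $N_t=L_{\gamma}[P_t]$, where $\gamma>\alpha$ is least such that $L_{\gamma}[P_t]$ satisfies $\ZFC^{-}$ in the language with a predicate for $P_t$. Every regular uncountable $\gamma$ gives a model of this theory. Passing to an elementary initial segment, we see that $N_t$ exists and has size $\aleph_0+|\alpha|$.

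\begin{lem}\label{cond2}
Let $t$ be a list of length $\omega_1$. Let $Y\prec H_{\chi}$ be countable with $t,N_t,P_t\cap N_t\in Y$. Let $\pi$ be its collapsing map, and let $\alpha=Y\cap\omega_1$. Then $\pi(N_t)=N_{t\res\alpha}$.
\end{lem}
\begin{proof}
We have $B_{\xi}\in Y$ for all $\xi<\alpha$, and $N_t\subset H_{\omega_2}$. So Lemma \ref{cond1} gives
\[ \pi(P_t\cap N_t)=P_{t\res\alpha}\cap\pi(N_t). \]
Since $N_t=L_{\gamma}[P_t\cap N_t]$, it follows that $\pi(N_t)=L_{\pi(\gamma)}[P_{t\res\alpha}]$. By elementarity, $\pi(\gamma)$ is the least ordinal above $\alpha$ at which this hierarchy satisfies $\ZFC^{-}$ in the expanded language.
\end{proof}

\subsection{The diagonal set}
\begin{defn}
For a list $t$, define $Z_t\subset\lh(t)$ by recursion. Put $\alpha\in Z_t$ if and only if $\alpha$ is a limit ordinal, $i_{\alpha}<\alpha$, and $N_{t\res\alpha}$ contains a closed unbounded subset of $\alpha$ disjoint from $Z_t\cap\alpha\cap S^{t}_{i_{\alpha}}$.
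\end{defn}
Whether $\alpha\in Z_t$ depends only on $t\res(\alpha+1)$.

\begin{lem}\label{diag}
Let $t$ be a list of length $\omega_1$.
\begin{enumerate}
\item $Z_t$ is nonstationary.
\item If $S^{t}_{i}$ is stationary, then $Z_t\cap S^{t}_{i}$ meets every club in $\omega_1$ that belongs to $N_t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J$ be the set of $i<\omega_1$ such that some club in $N_t$ is disjoint from $Z_t\cap S^{t}_{i}$. Let $Y,\pi,\alpha$ be as in Lemma \ref{cond2}, with $Z_t\in Y$. For $i<\alpha$ we have $\pi(Z_t\cap S^{t}_{i})=Z_t\cap\alpha\cap S^{t}_{i}$. So $i\in J$ if and only if $N_{t\res\alpha}$ contains a club in $\alpha$ disjoint from this set. Hence there is a club $E\subset\omega_1$ such that for all $\alpha\in E$,
\[ \alpha\in Z_t\iff i_{\alpha}\in J\cap\alpha. \]
Thus $Z_t\cap E$ is contained in the diagonal union of the nonstationary sets $Z_t\cap S^{t}_{i}$ for $i\in J$. This proves (1).

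If $i\in J$, then $(S^{t}_{i}\cap E)\setminus(i+1)$ is contained in the nonstationary set $Z_t\cap S^{t}_{i}$, so $S^{t}_{i}$ is nonstationary. This proves (2).
\end{proof}

\subsection{The tree and the witness}
\begin{proof}[Proof of Theorem \ref{tree}]
Let $\mathcal T$ consist of the pairs $(u,c)$ such that $u$ is a list of some countable successor length $\alpha+1$, and $c$ is a closed set of ordinals with $c\subset Z_u$ and $\max c=\alpha$. Put $(u,c)<(u',c')$ if $u\subsetneq u'$ and $c=c'\cap\lh(u)$.

We have $|\Gi|\ge\cc$, and a countable sequence of universally Baire sets is coded by a single one. So $|\mathcal T|\le|\Gi|$. An uncountable chain would give a list $t$ of length $\omega_1$ and a club contained in $Z_t$, contradicting Lemma \ref{diag}(1).

Fix $\theta\ge|\Gi|$, and let $\mathcal H=H_{\theta^{+}}^{V}$. This set contains $\Gi$, $\mathcal T$, and
\[ \mathcal Z=\{u\mid u\text{ is a list of some length }\alpha+1<\omega_1\text{ and }\alpha\in Z_u\}, \]
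all computed in $V$. Let $e\colon\omega_1\to\mathcal H$ be a $V$-generic surjection, added with countable conditions. The model $V[e]$ has no new countable sequences of elements of $V$, and each $B\in(\Gi)^{V}$ is universally Baire in $V[e]$. By \eqref{Pabs}, $V$ and $V[e]$ compute the same $N_u$ and $Z_u$ for each countable list $u$ of $V$.

Work in $V[e]$. Let $A\subset\omega_1$ code $\{(\xi,\eta)\mid e(\xi)\in e(\eta)\}$ by G\"odel pairing. Define a list $t$ of length $\omega_1$ as follows.
\begin{itemize}
\item $B_{2\xi}=e(\xi)$ if $e(\xi)\in(\Gi)^{V}$, and $B_{2\xi}=\emptyset$ otherwise.
\item $B_{2\xi+1}=\R$ if $\xi\in A$, and $B_{2\xi+1}=\emptyset$ otherwise.
\item $i_{\xi}=\min\{i\mid e(i)=e(\xi)\}$ if $\xi\in e(\xi)$, and $i_{\xi}=\xi$ otherwise.
\end{itemize}
Let $N=N_t$ and $Z=Z_t$, computed in $V[e]$.

The set $A$ can be read off the odd coordinates of $P_t\cap N$, so $A\in N$. Since $\mathcal H$ is transitive and $e$ is onto, $N$ recovers $e$ from $A$ by the well-founded recursion $e(\eta)=\{e(\xi)\mid e(\xi)\in e(\eta)\}$. Hence $e,\mathcal H,t\in N$. Also
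\[ Z=\{\alpha<\omega_1\mid t\res(\alpha+1)\in\mathcal Z\}\in N. \]
As $\mathcal H\subset N\subset V[e]$, we have $\omega_1^{N}=\omega_1^{V}$.

\medskip\noindent{\bf Claim 1.} If $S\in V$ is stationary in $V$, then $Z\cap S$ is stationary in $N$.

\noindent{\bf Proof.} The set $S'=\{\xi\in S\mid e(\xi)=S\}$ is stationary in $V[e]$. To see this, take a condition and a name for a club, and a countable elementary submodel containing both whose intersection with $\omega_1$ is some $\xi\in S$. The union of a descending sequence generic over this submodel is a condition with domain $\xi$ which forces $\xi$ into the club. Extend it by giving $\xi$ the value $S$.

Let $i$ be least with $e(i)=S$. Then $S^{t}_{i}\setminus(i+1)=S'\setminus(i+1)$, so $S^{t}_{i}$ is stationary in $V[e]$. By Lemma \ref{diag}(2), applied in $V[e]$, the set $Z\cap S^{t}_{i}$ meets every club in $N$. All its elements lie above $i$, so it is contained in $S$. {\bf (Q.E.D. Claim 1.)}

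\medskip
Let $\mathbb C\in N$ be the poset of closed bounded subsets of $\omega_1$ contained in $Z$, ordered by end-extension. Let $K\subset\mathbb C$ be generic \emph{over $V[e]$}, let $C=\bigcup K$, and put
\[ \fA=N[K]. \]
Then $\fA\models\ZFC^{-}$ and $\mathcal H\in\fA$. Over $N$, the poset $\mathbb C$ preserves $\omega_1$ and all stationary subsets of $Z$ \cite{BHK}. The usual proof of this works in $\ZFC^{-}$, because it only needs countable elementary substructures of $\omega_1\cup\mathbb C$ equipped with the order and the forcing relation for one name. (The fact that $\mathbb C$ collapses $\omega_1$ over $V[e]$ does no harm.)

By Claim 1, every stationary set of $V$ is therefore stationary in $\fA$. Every club of $V$ lies in $\mathcal H$. This proves (1). The pairs
\[ (t\res(\alpha+1),\,C\cap(\alpha+1)),\qquad\alpha\in C, \]
belong to $V$ and form a chain as in (2). The next claim gives (3).

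\medskip\noindent{\bf Claim 2.} If $F\in V$ is strongly universally Baire and $X\in\fA$, then $F^{*}\res X\in\fA$.

\noindent{\bf Proof.} Let $f$ witness that $F$ is strongly universally Baire, and let
\[ B=\{\langle m,n\rangle^{\frown}x\mid f(x)(m)=n\}. \]
Since $f^{*}$ is a total function in every generic extension, a tree for $f$ yields trees for both $B$ and its complement. So $B\in(\Gi)^{V}$, and $B^{*}$ is defined from $f^{*}$ as $B$ is from $f$. Since $B$ occurs in $t$, we have $P_B\cap y\in N$ for every $y\in N$, where $P_B$ is computed in $V[e]$.

We may assume $X\neq\emptyset$. Let $\beta\in N$ be an infinite ordinal with $\fA\models|\TC(X)|\le\beta$, and let $\Q=\mathbb C\times\Col(\omega,\beta)$. Let $k\subset\Col(\omega,\beta)$ be $V[e][K]$-generic. In $\fA[k]$ there is a sequence $\langle x_l\mid l<\omega\rangle$ of codes which enumerates $X$. So $N$ contains a sequence of names for reals $\tau_{l,m,n}$ over $\Q$ whose values under $K\times k$ are $\langle m,n\rangle^{\frown}x_l$. As $K\times k$ is generic over $V[e]$,
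\[ f^{*}(x_l)(m)=n\iff\exists s\in K\times k\ \ (\Q,s,\tau_{l,m,n})\in P_B. \]
Hence $\langle f^{*}(x_l)\mid l<\omega\rangle\in\fA[k]$. Decoding gives $F^{*}\res X\in\fA[k]$.

Apply this to filters $k_0,k_1$ that are mutually generic over $V[e][K]$. We get $F^{*}\res X\in\fA[k_0]\cap\fA[k_1]=\fA$. {\bf (Q.E.D. Claim 2.)}

\medskip
Applying Claim 2 to singletons shows that $\fA$ is also closed under $F^{*}$.

Finally, the two-step forcing which adds $e$ and $K$ has a dense subset of size at most $(2^{\theta})^{\aleph_0}=2^{\theta}$. So it is absorbed by $\Col(\omega,2^{\theta})$. Given $g$, we may thus choose $e$ and $K$ so that $V[g]$ is a generic extension of $V[e][K]$. Then $\fA\in V[g]$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $\theta=|\Gi|$. Let $\cM=(\theta,\in,\vec R)$, where $R_0$ is a copy of the strict order of $\mathcal T$ on a subset of $\theta$, and the other $R_i$ are empty. Let $\varphi(\cM)$ say that there is an $R_0$-increasing sequence of the same length as $\vec R$. This formula is $\Sigma_1$ and does not mention $\dot I_{\NS}$.

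The isomorphism between $\mathcal T$ and $R_0$ lies in $H_{\theta^{+}}$, so $\varphi(\cM)$ is honestly consistent by Theorem \ref{tree}. If $\Psi(\cM,\varphi)$ held, the embedding would carry an increasing $\omega_1$-sequence of $\bar{\cM}$ pointwise to one of $\cM$. Then $\mathcal T$ would have an uncountable chain. So $\MM^{*}_{\kappa}$ fails for all $\kappa\ge\theta$, and $\theta\le2^{\cc}$.
\end{proof}

\subsection{Two consequences}
\begin{cor}\label{wadge}
Suppose that every universally Baire set is determined, as is the case if there is a Woodin cardinal \cite{Nee}. Then $\MM^{*}_{\cc^{+}}$ fails, and $\MM^{*}_{\cc}$ implies that the Wadge hierarchy on $\Gi$ has length $\cc^{+}$.
\end{cor}
\begin{proof}
By the theorems of Wadge and Martin, Wadge reducibility prewellorders $\Gi$ up to complements. Each set has at most $\cc$ continuous preimages. So the length of the hierarchy and $|\Gi|$ are at most $\cc^{+}$, and $|\Gi|=\cc$ if the length is less than $\cc^{+}$. Apply Main Theorem \ref{main2}.
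\end{proof}

The counting argument in the next proof follows \cite[Section 5]{SW}, which treats the Levy collapse. Compare Woodin's theorem \cite{Wo2} that $(*)^{+}$ fails in the known models of $\MM^{++}$.

\begin{cor}\label{standard}
Let $\kappa$ be supercompact, and let $K$ be $V$-generic for the iteration $\mathbb P_{\kappa}$ of \cite{FMS}, which forces $\MM^{++}+\cc=\kappa$. Then $\MM^{*}_{\cc}$ fails in $V[K]$.
\end{cor}
\begin{proof}
Call a set \emph{$\nu$-universally Baire} if it has trees that work for $\Col(\omega,\nu)$. Since $\kappa$ is inaccessible, for each $\alpha<\kappa$ there is a cardinal $b(\alpha)\in(\alpha,\kappa)$ such that $\mathbb P_{\alpha}$ forces every $b(\alpha)$-universally Baire set to be ${<}\kappa$-universally Baire. Supercompact cardinals are Shelah, so there is $j\colon V\to M$ with critical point $\kappa$ and $V_{\nu+\omega}\subset M$, where $\nu=j(b)(\kappa)$. Let $K'\subset j(\mathbb P_{\kappa})$ be $V$-generic and extend $K$. Lift $j$ to $j\colon V[K]\to M[K']$.

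Let $B$ be universally Baire in $V[K]$. Trees witnessing that $B$ is $\nu$-universally Baire can be coded in $V_{\nu+\omega}[K]$. So $B$ is $\nu$-universally Baire in $M[K]$, and hence ${<}j(\kappa)$-universally Baire there. Take trees $T,U\in V[K]$ for $B$ and its complement that project to complements in $V[K']$. From $p[T]\subset p[j(T)]$ and $p[U]\subset p[j(U)]$ we get $j(B)=p[T]\cap M[K']$. Since $M[K]$ and $V[K]$ have the same reals, this is also the extension of $B$ to $M[K']$ computed from the trees in $M[K]$.

By elementarity, $B$ is the canonical extension of a ${<}\kappa$-universally Baire set of $V[K\res\alpha]$ for some $\alpha<\kappa$. There are only $\kappa$ such sets. So $|\Gi|=\cc$ in $V[K]$, and Main Theorem \ref{main2} applies.
\end{proof}

\section{Ground models for $\MM^{*,++}_{\cc}$}
It remains to see which ground models yield $\MM^{*}_{\cc}$. Let $V$, $G$ and $W$ be as in Main Theorem \ref{main1}, and let $\Gamma=\pow(\R)^{V}$. We first show that the forcing adds no universally Baire set.

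\begin{lem}\label{nonew}
Every set of reals that is universally Baire in $W$ belongs to $\Gamma$.
\end{lem}
\begin{proof}
Let $B$ be a counterexample. We may assume $B\subset2^{\omega}$. By Lemma \ref{choice}, $B=\dot B^{G}$ for a $\Pmax$-name $\dot B$. In this proof we replace $\Pmax$ by the preorder of reals coding conditions.

Since $B\notin V$, there is $p\in G$ such that no $q\le p$ decides $\check x\in\dot B$ for all $x\in2^{\omega}$. Let $\mathbb T$ be the tree of finite descending sequences of conditions that start with $p$. Every branch of $\mathbb T$ has a lower bound. So by uniformization, which follows from $\AD_{\R}$, there is a map $b\mapsto x_b$ from $[\mathbb T]$ to $2^{\omega}$ in $V$ such that
\begin{equation}\label{split}
\text{one lower bound of $b$ forces $\check x_b\in\dot B$, and another forces $\check x_b\notin\dot B$.}
\end{equation}

For $t\in\mathbb T$, $m<\omega$ and $n<2$, consider the following Banach--Mazur game. Players I and II alternately choose nodes $t\subsetneq t_0\subsetneq t_1\subsetneq\cdots$ of $\mathbb T$, and II wins if $x_b(m)=n$ for $b=\bigcup_l t_l$. Say that $t$ \emph{secures} $(m,n)$ if II has a winning strategy in $V$. This property passes to extensions of $t$.

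One can follow countably many strategies for II along a single branch: call each infinitely often, and treat everything played since its last call as one move of I. In particular, no node secures both $(m,0)$ and $(m,1)$. By $\AD_{\R}$, each $t$ has an extension securing one of them. Indeed, if I wins the game for $(m,0)$, then the first move of a winning strategy secures $(m,1)$.

Let $\mathbb T_G$ consist of the nodes whose entries all lie in $G$, regarded as a poset under extension. Given $t\in\mathbb T_G$ and $m$, the last entries of those extensions of $t$ which secure some $(m,n)$ are dense below the last entry of $t$. So by genericity,
\[ \tau=\{(t,m,n)\mid t\in\mathbb T_G\text{ secures }(m,n)\} \]
is a name for a real over $\mathbb T_G$. For a branch $b$, write $\tau^{b}(m)=n$ if an initial segment of $b$ secures $(m,n)$.

In $W$, let $T_1$ and $T_0$ be trees for $B$ and its complement that work for $\mathbb T_G$. Choose $t^{*}\in\mathbb T_G$, $\epsilon<2$ and a name $\dot v$ such that $t^{*}\Vdash(\tau,\dot v)\in[T_{\epsilon}]$. Let $D_l$ be the set of extensions of $t^{*}$ in $\mathbb T_G$ which decide $\dot v\res l$ and secure some $(m,n)$ for each $m<l$. Then:
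\begin{itemize}
\item[$(\dagger)$] Each $D_l$ is dense below $t^{*}$ in $\mathbb T_G$. If $b\in[\mathbb T_G]$ has an initial segment in every $D_l$, then $\tau^{b}\in B$ if and only if $\epsilon=1$.
\end{itemize}
The sequence $\langle D_l\mid l<\omega\rangle$ is coded by a set of reals. So it lies in $V[G]$, and $(\dagger)$ holds there. Let $r\in G$ be below the last entry of $t^{*}$ and force $(\dagger)$ for names $\dot D_l$.

Let $t\in\mathbb T$ extend ${t^{*}}^{\frown}\langle r\rangle$, and let $l<\omega$. The last entry of $t$ forces $\check t\in\mathbb T_{\dot G}$. So some $s$ below it forces $\check u\in\dot D_l$ for some $u\supset t$. As $s$ forces the last entry of $u$ into $\dot G$, we may take $s$ below that entry. Thus $u^{\frown}\langle s\rangle$ is an extension of $t$ in $\mathbb T$ whose last entry forces one of its initial segments into $\dot D_l$.

Using Choice in $W$, we can now build $b\in[\mathbb T]$ extending ${t^{*}}^{\frown}\langle r\rangle$ such that
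\begin{enumerate}
\item for each $l$, some entry of $b$ forces an initial segment of $b$ into $\dot D_l$, and
\item for each $m$, some initial segment of $b$ secures a pair $(m,n_m)$, and from there on $b$ is the outcome of a play by a corresponding winning strategy from $V$.
\end{enumerate}
The branch $b$ and these plays are coded by reals, so they lie in $V$. By (2), $x_b(m)=n_m=\tau^{b}(m)$ for all $m$. By (1) and $(\dagger)$, every lower bound of $b$ forces that $\check x_b\in\dot B$ if and only if $\epsilon=1$. This contradicts \eqref{split}.
\end{proof}

To bring trees back from $W$ to $V$ we extend semiscales to generic extensions, as in \cite[Section 3]{LSW}.

\begin{lem}\label{down}
If every member of $\Gamma$ is universally Baire in $W$, then every member of $\Gamma$ is universally Baire in $V$.
\end{lem}
\begin{proof}
Let $A\in\Gamma$, and let $X\in V$ be nonempty. By a theorem of Woodin, $\AD^{+}+\AD_{\R}$ implies that every set of reals is Suslin (see \cite{Lar2}). So let $A=p[T]$ with $T\in V$. For $x\in A$ let $\ell_x$ be the leftmost branch of $T_x$, and put
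\[ R=\{(n,x,y)\mid x,y\in A\wedge\ell_x(n)\le\ell_y(n)\}\in\Gamma. \]
Then $R$ codes a semiscale on $A$. That is, each section $R_n$ is a prewellorder of $A$, and $A$ contains the limit of every convergent sequence from $A$ whose terms are eventually $R_n$-equivalent for each $n$. This statement has the form $\forall\vec x\,\psi$, where $\psi$ is simple in $W$.

Let $g\subset\Col(\omega,X)$ be $W$-generic. By Lemma \ref{simple}, applied in $W$, the set $R^{*}$ codes a semiscale on $A^{*}$ in $W[g]$. Let $\rho_n$ be the rank function of $R^{*}_n$, and let
\[ T_A=\{(x\res n,\langle\rho_0(x),\dots,\rho_{n-1}(x)\rangle)\mid x\in A^{*},\ n<\omega\}. \]
Then $p[T_A]=A^{*}$ in $W[g]$.

The sets $A^{*}$ and $R^{*}$ do not depend on a choice of trees, and $\Col(\omega,X)$ is homogeneous. So $T_A$ belongs to $W$ and is definable there from $A$, $R$ and $X$. By the homogeneity of $\Add(\omega_3,1)$, it belongs to $V[G]$ and is definable there from the same parameters. By the homogeneity of $\Pmax$, $T_A\in V$.

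In the same way we obtain $T_{\R\setminus A}\in V$. By absoluteness, the two trees project to $A$ and $\R\setminus A$ in $V$, and to complements in $V[g]$. By homogeneity, $\Col(\omega,X)$ forces the latter over $V$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
By Lemma \ref{choice}, $W\models\ZFC+2^{\cc}=\cc^{+}$. So $\MM^{*}_{\cc^{+}}$ fails in $W$ by Main Theorem \ref{main2}. Lemma \ref{choice} and Theorem \ref{suff} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

Assume (3), and let $A\in\Gamma$. By Main Theorem \ref{main2}, $W$ has more than $\cc$ universally Baire sets. So one of them, say $B$, is not a continuous preimage of $\R\setminus A$. By Lemma \ref{nonew}, $B\in\Gamma$. By Wadge's lemma in $V$, the set $A$ is a continuous preimage of $B$, and so $A$ is universally Baire in $W$. As $A$ was arbitrary, Lemma \ref{down} gives (1).
\end{proof}

\end{document}
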